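\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title[From polygon equations to simplex equations]{A Short Proof that Mixed Pairs of Polygon Maps Solve Simplex Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A69; 16T25}

\begin{document}

\begin{abstract}
Mihalache and Mochida showed by graphical calculus that solutions of the $n$-gon and dual $n$-gon equations satisfying a mixed relation yield solutions of the $(n-2)$- and $(n-1)$-simplex equations. We give a short algebraic proof, uniform in $n$. First, we label the tensor factors so that the $(n-2)$-simplex equation follows by sorting a product and applying each hypothesis once. Next, we show that the $(n-1)$-simplex statement is a special case of the $(n-2)$-simplex statement.
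\end{abstract}

\maketitle

\section{Introduction}

The Yang--Baxter equation~\cite{Baxter,Yang},
\[
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},
\]
and the tetrahedron equation~\cite{Zam} are the cases $m=2$ and $m=3$ of the $m$-simplex equation~\cite{BS}. The pentagon equation,
\[
T_{12}T_{13}T_{23}=T_{23}T_{12},
\]
likewise belongs to an infinite family, the $n$-gon equations of Dimakis and M\"uller-Hoissen~\cite{DMH}. Each of these has a dual, in which the maps are composed in the opposite order.

Kashaev and Sergeev~\cite{KS} found that a pentagon solution and a dual pentagon solution tied by a ``ten-term relation'' can be combined into solutions of the $3$- and $4$-simplex equations. See \cite{Kassotakis} for a non-constant version. Dimakis and M\"uller-Hoissen~\cite{DMH} explained the $4$-simplex solution by a ``three color decomposition'' of higher Bruhat orders, which leads in general from the $n$-gon to the $(n-1)$-simplex equation. For odd $n$, Dimakis and Korepanov~\cite{DK} derived this decomposition by propagating colors through the equation, and they also described a reduction to the $(n-2)$-simplex equation in the direct-sum setting.

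The general result is due to Mihalache and Mochida~\cite[Theorems~6.7 and~6.8]{MM}. They wrote down the compatibility condition, called the mixed relation, for every $n$, and obtained solutions of both the $(n-1)$- and the $(n-2)$-simplex equations without assuming invertibility. Their two theorems have separate graphical proofs. Each proof first pulls a layer of transpositions out of both sides of the simplex equation. It then uses planar coordinates to find the three hypotheses in the remaining diagrams, where the mixed relation appears in a folded form. Each proof is drawn for one parity of $n$, the other being similar.

In this paper, we prove both theorems by one computation, in the non-constant setting and for arbitrary vector spaces. Two observations make this possible. The first is that the tensor factors can be labeled by pairs of barred or unbarred indices so that the color of a factor is its number of bars. Maps of different colors then commute, with one harmless exception, and there are no transpositions to move, no subdiagrams to recognize and no parities of $n$ to distinguish. The second is that the $(n-1)$-simplex theorem is the $(n-2)$-simplex theorem for an $(n+1)$-gon in which some spaces are one-dimensional. It therefore needs no argument of its own.

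Several ingredients come from earlier work. Labels by pairs of indices are used in \cite{DK} and in the appendices of \cite{MM}. The three colors are those of \cite{DMH}. The barred indices encode the faces of a cube, in terms of which Korepanov, Sharygin and Talalaev~\cite{KST} formulate simplex equations. Our final computation applies the three hypotheses in the same order as \cite{MM}. No result of these papers is used in the proof.

Section~\ref{sec:labels} fixes the notation for linear maps, and Section~\ref{sec:equations} defines the equations. Section~\ref{sec:main} contains the two theorems, their proofs and examples. Appendix~\ref{sec:compare}, which is not needed for the proofs, translates our notation into the multi-indices of \cite{MM}.

All vector spaces are over a field $\Bbbk$ and may have infinite dimension. The symbol $\equiv$ means congruence modulo $2$.

\section{Labeled linear maps}\label{sec:labels}

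In this section, we explain how we address tensor factors by labels rather than by their order.

Suppose that a vector space $V_\ell$ is attached to each label $\ell$. For a finite set $A$ of labels, put $V_A=\bigotimes_{\ell\in A}V_\ell$, where different orders of the factors are identified in the usual way. We say that a linear map $F\colon V_A\to V_B$ \emph{consumes} the labels in $A$ and \emph{produces} those in $B$. If $C$ is disjoint from $A\cup B$, then $F$ also stands for $F\otimes\operatorname{id}_{V_C}$. In a product of such maps, the rightmost one acts first.

We use two rules.
\begin{itemize}
\item \emph{Commutation.} Two adjacent maps with no label in common may be exchanged, since $(F\otimes\operatorname{id})(\operatorname{id}\otimes G)=(\operatorname{id}\otimes G)(F\otimes\operatorname{id})$.
\item \emph{Renaming.} A tensor factor lasts from the source, or from the map that produces it, to the target, or to the map that consumes it. It may be given a new label for this whole stretch, as long as factors present at the same time have distinct labels. An equation is unchanged by this if its source and target are renamed in the same way on both sides.
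\end{itemize}

\section{Polygon equations, simplex equations and the mixed relation}\label{sec:equations}

In this section, we recall the equations in their labeled form.

Fix $n\ge3$. The indices are $0,1,\dots,n-1$, and the labels are the unordered pairs $ij=ji$ of distinct indices. The spaces $V_{ij}$ are arbitrary. The \emph{legs} of $i$ are the labels $ij$, listed by increasing $j$ and given the \emph{positions} $0,1,\dots,n-2$. For each $i$, we consider two linear maps:
\begin{itemize}
\item $T_i$ consumes the legs of $i$ in odd positions and produces those in even positions,
\item $S_i$ consumes the legs of $i$ in even positions and produces those in odd positions.
\end{itemize}
The leg $ij$ of $i$ has position $j$ if $j<i$, and $j-1$ if $j>i$. Hence
\begin{equation}\label{eq:rule}
T_i\text{ consumes }ij\iff (j<i\text{ and $j$ is odd})\text{ or }(j>i\text{ and $j$ is even}).
\end{equation}

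\begin{Definition}[mixed pair]\label{def:mixed}
The $n$-gon equation, the dual $n$-gon equation and the mixed relation are, respectively,
\begin{align}
T_0T_2T_4\cdots&=\cdots T_5T_3T_1,\label{eq:P}\\
S_1S_3S_5\cdots&=\cdots S_4S_2S_0,\label{eq:D}\\
S_0T_1S_2T_3\cdots&=\cdots S_3T_2S_1T_0,\label{eq:M}
\end{align}
where each product continues as far as the indices allow. If all three hold, we call $(T,S)$ a \emph{mixed pair of order $n$}.
\end{Definition}

Rule~\eqref{eq:rule} shows how these products fit together. In \eqref{eq:P}, a label $ij$ with $i<j$ lies in the source if $i$ is odd and $j$ is even, and in the target if $i$ is even and $j$ is odd. Otherwise it is passed from one of $T_i$, $T_j$ to the other. Equation~\eqref{eq:D} is \eqref{eq:P} read backwards. On either side of \eqref{eq:M}, consider the two maps with indices $i$ and $j$. If $i\not\equiv j$, the one acting first passes $ij$ to the other. If $i\equiv j$, the one acting first consumes $ij$ from the source, and the other produces $ij$ for the target.

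\begin{Definition}[simplex equation]\label{def:simplex}
Let $J=\{i_0<\dots<i_m\}$ be a set of indices, and for $i\in J$ let $F_i$ be an endomorphism of $\bigotimes_{j\in J\setminus\{i\}}V_{ij}$. The $m$-simplex equation is
\[
F_{i_0}F_{i_1}\cdots F_{i_m}=F_{i_m}\cdots F_{i_1}F_{i_0}.
\]
\end{Definition}

\begin{Remark}
These are the definitions of \cite[Appendices~A and~B]{MM}, where the index $i$ is the facet $\partial_i\Delta^{n-1}$ and the label $ij$ is the intersection of two facets. The \emph{constant} case is the one in which all $V_{ij}$ equal one space $V$ and, with legs ordered by position, the maps do not depend on $i$. For even $n$, the mixed relation is given by a picture in \cite[Definition~6.5]{MM} and in words in \cite[Appendix~B.1]{MM}. Equation~\eqref{eq:M} transcribes the latter.
\end{Remark}

\section{Solutions of simplex equations from mixed pairs}\label{sec:main}

In this section, we prove the two theorems. We begin with the maps that they concern.

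Since $T_i$ and $S_i$ consume complementary sets of legs, and also produce complementary sets, the map
\[
R_i=S_i\otimes T_i\qquad(0\le i\le n-1)
\]
is an endomorphism of $\bigotimes_{j\ne i}V_{ij}$. For $i\ge1$, the leg $0i$ has position $0$, so $T_i$ produces it and $S_i$ consumes it. Composing along this leg only, we get an endomorphism $Q_i$ of $\bigotimes_{j\ne0,i}V_{ij}$. Explicitly, with subscripts on vectors denoting positions,
\[
Q_i(v_1\otimes\dots\otimes v_{n-2})=\sum w_1\otimes\dots\otimes w_{n-2},
\]
where
\[
T_i(v_1\otimes v_3\otimes\cdots)=\sum w_0\otimes w_2\otimes\cdots,\qquad
S_i(w_0\otimes v_2\otimes v_4\otimes\cdots)=\sum w_1\otimes w_3\otimes\cdots.
\]
In finite dimension, $Q_i$ is the left partial trace of $R_i$. These are the maps of \cite[Appendix~B.2]{MM}. In the constant case, $R_i$ and $Q_i$ are the maps $R^{(n-1)}$ and $R^{(n-2)}$ of \cite[Theorems~6.7 and~6.8, Remark~6.9]{MM}.

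\subsection{The $(n-2)$-simplex equation}

\begin{Theorem}[{\cite[Theorem~6.8 and Appendix~B]{MM}}]\label{thm:Q}
For every mixed pair $(T,S)$ of order $n\ge3$, the maps $Q_i$ satisfy the $(n-2)$-simplex equation
\begin{equation}\label{eq:Q}
Q_1Q_2\cdots Q_{n-1}=Q_{n-1}\cdots Q_2Q_1.
\end{equation}
\end{Theorem}

\begin{proof}
\emph{Renaming.} Give each index $i\ge1$ a twin $\bar i$, and put $\bar0=0$. We use pairs of these symbols as labels, with bars having no effect on the attached spaces. For $a\in\{i,\bar i\}$, let
\begin{align*}
t_a&=\text{the map $T_i$ with each leg $ij$ renamed $aj$},\\
s_a&=\text{the map $S_i$ with each leg $ij$ renamed $a\bar j$}.
\end{align*}
For $a\ne0$, the maps $t_a$ and $s_a$ share only the label $a0$, so $s_at_a$ is a renamed copy of $Q_i$. We claim that the three hypotheses are renamings of
\begin{align}
t_0t_2t_4\cdots&=\cdots t_5t_3t_1,\label{eq:P'}\\
s_{\bar1}s_{\bar3}s_{\bar5}\cdots&=\cdots s_{\bar4}s_{\bar2}s_0,\label{eq:D'}\\
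s_0t_{\bar1}s_2t_{\bar3}\cdots&=\cdots s_3t_{\bar2}s_1t_0,\label{eq:M'}
\end{align}
and that the conclusion \eqref{eq:Q} is a renaming of
\begin{equation}\label{eq:Q'}
(s_{\bar1}t_{\bar1})(s_2t_2)(s_{\bar3}t_{\bar3})\cdots=\cdots(s_3t_3)(s_{\bar2}t_{\bar2})(s_1t_1).
\end{equation}

Equation~\eqref{eq:P'} is \eqref{eq:P} itself, and \eqref{eq:D'} is \eqref{eq:D} with every index barred.

In \eqref{eq:M'}, the label $i\bar j$ replaces exactly two legs of \eqref{eq:M}, the leg $ij$ of $S_i$ and the leg $ij$ of $T_j$. These do refer to the same factor. If $i\not\equiv j$, the two maps are on the same side and one passes $ij$ to the other. If $i\equiv j$, they are on opposite sides. The sides run in opposite orders, so either both consume $ij$ from the source or both produce it for the target.

For \eqref{eq:Q'}, let $j^+$ and $j^-$ be the twins used as subscripts on its left and right sides. Thus $j^+=j$ for even $j$, and $j^-=j$ for odd $j$. By \eqref{eq:rule}, the copy $s_at_a$ of $Q_i$ replaces $aj^-$ by $aj^+$ for $0<j<i$, and $aj^+$ by $aj^-$ for $j>i$. So, for $0<i<j$, the factor $V_{ij}$ of \eqref{eq:Q} carries the successive labels
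\[
i^-j^+\to i^+j^+\to i^+j^-\quad\text{on the left},\qquad
i^-j^+\to i^-j^-\to i^+j^-\quad\text{on the right}.
\]
This proves the claim.

\emph{Sorting.} Let $i\ge1$. Apart from the label containing $0$, every label of $t_i$ has no bar, every label of $s_i$ or $t_{\bar i}$ has one bar, and every label of $s_{\bar i}$ has two. Call this number the \emph{color} of the map. In \eqref{eq:Q'}, two maps of different colors can therefore share only a label $a0$. They are then $s_a$ and $t_a$, and the one of higher color, $s_a$, already stands to the left. By commutation, we may thus sort each side of \eqref{eq:Q'} by decreasing color, keeping the order within each color.

\emph{Computation.} The sorted left side of \eqref{eq:Q'} is
\begin{align*}
&(s_{\bar1}s_{\bar3}\cdots)\,(t_{\bar1}s_2t_{\bar3}\cdots)\,(t_2t_4\cdots)\\
&\qquad=(\cdots s_{\bar4}s_{\bar2})\,s_0\,(t_{\bar1}s_2t_{\bar3}\cdots)\,(t_2t_4\cdots)&&\text{by \eqref{eq:D'}}\\
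&\qquad=(\cdots s_{\bar4}s_{\bar2})\,(\cdots s_3t_{\bar2}s_1)\,t_0\,(t_2t_4\cdots)&&\text{by \eqref{eq:M'}}\\
&\qquad=(\cdots s_{\bar4}s_{\bar2})\,(\cdots s_3t_{\bar2}s_1)\,(\cdots t_3t_1)&&\text{by \eqref{eq:P'}},
\end{align*}
which is the sorted right side. No labels collide along the way, because the labels internal to each substituted product do not occur in the preceding line.
\end{proof}

\begin{Remark}
The symbols $i$ and $\bar i$, for $1\le i\le n-1$, can be read as opposite facets of an $(n-1)$-cube. The labels not containing $0$ are then its faces of codimension two, and the two sides of \eqref{eq:Q'} run over alternating facets as in \cite[Section~3.2]{KST}. The labels with no bar are the faces through one vertex, and those with two bars are the faces through the opposite vertex. Compare the description of higher Tamari orders by cross-sections of cubillages in \cite{Williams}.
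\end{Remark}

\subsection{The $(n-1)$-simplex equation}

We now shift all indices by one. For related passages between neighboring polygon equations, see \cite{MH}.

\begin{Theorem}[{\cite[Theorem~6.7 and Appendix~B]{MM}}]\label{thm:R}
For every mixed pair $(T,S)$ of order $n\ge3$, the maps $R_i$ satisfy the $(n-1)$-simplex equation
\[
R_0R_1\cdots R_{n-1}=R_{n-1}\cdots R_1R_0.
\]
\end{Theorem}

\begin{proof}
On the indices $0,\dots,n$, put $V'_{i+1,j+1}=V_{ij}$ and $V'_{0,j+1}=\Bbbk$. The new trivial leg raises the position of each old leg by one, so we may set
\[
T'_{i+1}=S_i,\qquad S'_{i+1}=T_i,\qquad T'_0=S'_0=\operatorname{id}_\Bbbk.
\]
Equations \eqref{eq:P}, \eqref{eq:D} and \eqref{eq:M} for $(T',S')$ are, respectively, \eqref{eq:D}, \eqref{eq:P} and \eqref{eq:M} for $(T,S)$. Hence $(T',S')$ is a mixed pair of order $n+1$. Composition along a factor $\Bbbk$ is the tensor product, so $Q'_{i+1}=R_i$, and Theorem~\ref{thm:Q} applies.
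\end{proof}

\begin{Remark}
Reversing the order of the indices, and exchanging $T$ with $S$ if $n$ is odd, preserves Definitions~\ref{def:mixed} and~\ref{def:simplex}. So Theorem~\ref{thm:Q} also holds for the maps obtained by composing along the last leg instead of the first. This is the right partial trace version stated in \cite[Remark~6.9]{MM}. Also, both proofs are valid in any symmetric monoidal category, with the unit object in place of $\Bbbk$.
\end{Remark}

\subsection{Examples}

\begin{Example}
For $n=4$, the sorted sides of \eqref{eq:Q'} are
\[
(s_{\bar1}s_{\bar3})(t_{\bar1}s_2t_{\bar3})\,t_2\qquad\text{and}\qquad s_{\bar2}\,(s_3t_{\bar2}s_1)(t_3t_1).
\]
Their blocks, and the two maps that mediate between them, act on labels as follows:
\begin{align*}
t_2&\colon 12\to 23,\,02,& t_3t_1&\colon 12\to 23,\,01,\,03,\\
t_{\bar1}s_2t_{\bar3}&\colon 02,\,1\bar3\to\bar13,\,0\bar1,\,0\bar3,& s_3t_{\bar2}s_1&\colon 01,\,03,\,1\bar3\to\bar13,\,0\bar2,\\
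s_{\bar1}s_{\bar3}&\colon 0\bar1,\,0\bar3,\,\bar2\bar3\to\bar1\bar2,& s_{\bar2}&\colon 0\bar2,\,\bar2\bar3\to\bar1\bar2,\\
t_0&\colon 02\to01,\,03,& s_0&\colon 0\bar1,\,0\bar3\to0\bar2.
\end{align*}
\end{Example}

\begin{Example}
In the constant case with $n=5$, equation~\eqref{eq:M} is the ten-term relation. In the usual positional notation, $Q=S_{13}\sigma_{23}T_{13}$, where $\sigma$ is the flip. This is the tetrahedron solution of Kashaev and Sergeev~\cite{KS}.\footnote{The formula for $R^{(3)}$ printed in \cite[Example~6.11]{MM} appears to have $T$ and $S$ interchanged. It differs from the left partial trace of the map $R^{(4)}$ printed with it, which is our $Q$.}
\end{Example}

\appendix
\section{Comparison with the multi-index notation}\label{sec:compare}

In this appendix, we check that our equations agree with those defined by multi-indices in the body of \cite{MM}. For odd polygon equations, the same bookkeeping appears in \cite[Section~2]{DK}.

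\begin{Proposition}
In the constant case, \eqref{eq:P}, \eqref{eq:D} and Definition~\ref{def:simplex} are the equations of {\rm\cite[Definitions~3.1--3.4 and~6.1]{MM}}. For odd $n$, \eqref{eq:M} is the equation of {\rm\cite[Definition~6.4]{MM}}.
\end{Proposition}

\begin{proof}
We arrange the factors in slots, let each map put its $m$-th output in the slot of its $m$-th input, and follow the labels.

Take as slots the pairs $(p,q)$ with $1\le p\le q\le k$, numbered lexicographically. By induction on $k$, the row $a_r$ of the matrix $A_{2k+1}$ of \cite{MM} lists the slots with $p=r$ or $q=r-1$, and the row $b_r$ of $B_{2k+1}$ lists those with $p=r$ or $q=r$. If the slot $(p,q)$ has the label $\{p-1,q\}$, then $a_r$ lists the legs of $r-1$ in order. This settles the $k$-simplex equation.

For $n=2k+1$, the labels in the slot $(p,q)$ on the two sides of \eqref{eq:P} are
\begin{gather*}
\{2p-1,2q\}\xrightarrow{T_{2q}}\{2p-2,2q\}\xrightarrow{T_{2p-2}}\{2p-2,2q-1\},\\
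\{2p-1,2q\}\xrightarrow{T_{2p-1}}\{2p-1,2q-1\}\xrightarrow{T_{2q-1}}\{2p-2,2q-1\},
\end{gather*}
where the second line is a single arrow if $p=q$. So $T_{2r-2}$ acts on $a_r$, and $T_{2r-1}$ acts on $b_r$, as required.

For $n=2k$, delete $T_{2k}$ and the labels containing $2k$. The slot $(r,k)$ is now created, directly after the last input, by $T_{2r-2}$ on the left and by $T_{2r-1}$ on the right. On the left, the slots created earlier lie after all the inputs, so the inputs are numbered by $A_{2k-1}$. On the right, all slots preceding $(r,k)$ already exist, so the inputs are numbered by $B_{2k+1}$ without its last column. This is the $2k$-gon equation of \cite{MM}. Reversing all arrows gives the dual equations.

For \eqref{eq:M} with $n=2k+1$, take as slots all $(p,q)$ with $1\le p,q\le k$, numbered by the entries of the matrix $E_{2k+1}$ of \cite{MM}. Then $e_r$ is the $r$-th row and $g_r$ is the $r$-th column. By induction, $d_r$ lists the slots with $p\le q=r-1$ or $p\ge q=r$, and $f_r$ lists their transposes. The table gives the first label of each slot, the maps acting on it in order on each side, and its last label.
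{\small
\[
\begin{array}{c|c|l|l|c}
&\text{first}&\cdots T_2S_1T_0&S_0T_1S_2\cdots&\text{last}\\\hline
p>q&\{2q-2,2p\}&T_{2q-2},S_{2p-1}&S_{2p},T_{2q-1}&\{2q-1,2p-1\}\\
p=q&\{2p-2,2p\}&T_{2p-2},S_{2p-1},T_{2p}&S_{2p},T_{2p-1},S_{2p-2}&\{2p-2,2p\}\\
p<q&\{2p-1,2q-1\}&S_{2p-1},T_{2q}&T_{2q-1},S_{2p-2}&\{2p-2,2q\}
\end{array}
\]}%
In every entry, the slot $(p,q)$ is the $p$-th factor of $T$ or the $q$-th factor of $S$. Hence $T_{2r-2}$, $S_{2r-1}$, $S_{2r-2}$ and $T_{2r-1}$ act on $d_r$, $e_r$, $f_r$ and $g_r$, respectively, and \eqref{eq:M} becomes
\[
S_{f_1}T_{g_1}\cdots T_{g_k}S_{f_{k+1}}=T_{d_{k+1}}S_{e_k}\cdots S_{e_1}T_{d_1}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baxter}
Baxter R.J., Partition function of the eight-vertex lattice model, \emph{Ann. Physics} \textbf{70} (1972), 193--228.

\bibitem{BS}
Bazhanov V.V., Stroganov Yu.G., Conditions of commutativity of transfer matrices on a multidimensional lattice, \emph{Theoret. and Math. Phys.} \textbf{52} (1982), 685--691.

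\bibitem{DK}
Dimakis A., Korepanov I.G., Grassmannian-parameterized solutions to direct-sum polygon and simplex equations, \emph{J. Math. Phys.} \textbf{62} (2021), 051701, arXiv:2009.02352.

\bibitem{DMH}
Dimakis A., M\"uller-Hoissen F., Simplex and polygon equations, \emph{SIGMA} \textbf{11} (2015), 042, arXiv:1409.7855.

\bibitem{KS}
Kashaev R.M., Sergeev S.M., On pentagon, ten-term, and tetrahedron relations, \emph{Comm. Math. Phys.} \textbf{195} (1998), 309--319, arXiv:q-alg/9607032.

\bibitem{Kassotakis}
Kassotakis P., Matrix factorizations and pentagon maps, arXiv:2302.02889.

\bibitem{KST}
Korepanov I.G., Sharygin G.I., Talalaev D.V., Cohomologies of $n$-simplex relations, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{161} (2016), 203--222, arXiv:1409.3127.

\bibitem{MM}
Mihalache S.M., Mochida T., Constructing solutions of simplex equations from polygon equations, \emph{SIGMA} \textbf{22} (2026), 082, arXiv:2510.12905.

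\bibitem{MH}
M\"uller-Hoissen F., On the structure of set-theoretic polygon equations, \emph{SIGMA} \textbf{20} (2024), 051, arXiv:2305.17974.

\bibitem{Williams}
Williams N.J., The first higher Stasheff--Tamari orders are quotients of the higher Bruhat orders, \emph{Electron. J. Combin.} \textbf{30} (2023), no.~1, P1.29.

\bibitem{Yang}
Yang C.N., Some exact results for the many-body problem in one dimension with repulsive delta-function interaction, \emph{Phys. Rev. Lett.} \textbf{19} (1967), 1312--1315.

\bibitem{Zam}
Zamolodchikov A.B., Tetrahedron equations and the relativistic $S$-matrix of straight-strings in $2+1$ dimensions, \emph{Comm. Math. Phys.} \textbf{79} (1981), 489--505.

\end{thebibliography}

\end{document}
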